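\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}{Example}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Assumption}{Assumption}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\transf}{\rightsquigarrow}
\DeclareMathOperator{\Var}{Var}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Exact ergodicity criteria for first-order reaction systems\\ in a stochastic environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider reaction systems whose rate constants are functions of an ergodic Markov chain on a countable state space. For mono-molecular systems we give a necessary and sufficient condition for ergodicity, with no assumption on the rates. The condition is a matrix version of the Goldie--Maller integral test. It involves a product of exponentially many random matrices, and this cannot be avoided. Under a logarithmic moment condition on the reactions that multiply molecules, the criterion extends to arbitrary first-order systems, apart from one critical case. Examples show that neither restriction can be dropped. Both disappear when the environment is finite, and ergodicity is then decided by the signs of Lyapunov exponents. We also identify the stationary distributions of all ergodic mono-molecular systems, with arbitrary production bursts.
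\end{abstract}

\section{Introduction}

The rate constants of a biochemical network depend on quantities that fluctuate, such as the state of a promoter or the abundance of an enzyme. A common model lets a continuous-time Markov chain (CTMC) $X$, the environment, set the rate constants under which the species counts $Z$ evolve. An example is
\begin{equation}\label{eq:gene}
0\rightleftharpoons E,\qquad 0\to mR,\qquad R\to R+P,\qquad R\to 0,\qquad P\to 0.
\end{equation}
The count of the regulator $E$ is the environment. It controls the transcription of an mRNA $R$ in bursts, its translation into a protein $P$, and the degradation of both. The basic question is when $(X,Z)$ has a limiting distribution.

Cappelletti, Pal Majumder and Wiuf \cite{CPW} study this question for mono-molecular systems, in which molecules are produced, converted and degraded, but never multiplied. Their Theorem 6.1 gives ergodicity under two conditions: whatever can be produced can also be degraded, and the production rates have finite mean under the stationary distribution $\pi$ of $X$. The first condition is necessary, but the second is not. They also describe the stationary distribution when molecules are produced one at a time. Cappelletti, Howells and Xu \cite{CHX} allow all first-order reactions, and some others, in a finite environment. They obtain conditions for stability and instability when the switching is sufficiently fast or sufficiently slow. For a constant environment, first-order systems are classified by Wu, Kang and Jia \cite{WKJ}.

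Two other lines of work are close to the problem. First, $Z$ is a multitype branching process with immigration in a random environment. Key \cite{Key} proved convergence of such processes when the Lyapunov exponent is negative and certain logarithmic moments are finite; see also \cite{Roi,Zer}. Second, as observed in \cite{CPW}, the conditional mean of $Z$ solves a stochastic recurrence equation, whose stationary solution is a perpetuity. Goldie and Maller \cite{GM} characterised the convergence of scalar perpetuities by an integral test, which was extended to Markovian environments in \cite{AB}. Erhardsson \cite{Erh} carried most of their theorem over to matrices. The integral test was the exception, and he left open whether it has a matrix analogue.

In this work we find such a test for the matrices that arise from reaction systems. Let $\tau_1<\tau_2<\cdots$ be the return times of $X$ to its initial state. Given the environment, let $D_i$ be the mean count of species $S_i$ at time $\tau_1$ in an initially empty system, and let $\Phi_K(t)$ be the mean transition matrix of a strongly connected class $K$ of species. Put
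\[
J_K(v)=\frac{v}{1+E\min\big(v,\ \log^-\|\Phi_K(\tau_{2^{|K|}-1})\|\big)}.
\]
Theorem \ref{thm:mono} says that a mono-molecular system is ergodic \emph{if and only if} the first condition of \cite{CPW} holds and
\[
E\,J_K(\log^+D_i)<\infty\qquad\text{whenever $K$ can be reached from $S_i$.}
\]
No integrability is assumed, and the Lyapunov exponents may equal $-\infty$. In particular, if $b(x)$ is the total production rate and $q_x$ the holding rate of $X$ in $x$, then the condition $\sum_x\pi(x)b(x)<\infty$ of \cite{CPW} can be weakened to $\sum_x\pi(x)q_x\log(1+b(x)/q_x)<\infty$.

Theorem \ref{thm:main} extends the criterion to catalytic, splitting and autocatalytic reactions. For a finite environment it settles the ergodicity of every first-order system at every switching speed, critical cases included. For an infinite environment it requires a logarithmic moment condition and leaves out one critical case. We show that the criterion becomes false if either restriction is removed. Theorem \ref{thm:stat} gives the stationary distributions.

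Section \ref{sec:back} introduces the model. Section \ref{sec:case} explains by an example why the scalar test cannot be transferred directly. The matrix estimates are in Section \ref{sec:general}, and a variance bound is in Section \ref{sec:finite}. The theorems are stated and proved in Section \ref{sec:erg}, followed by examples in Section \ref{sec:ex}. Two proofs are deferred to the Appendix.

\section{Background and definitions}\label{sec:back}

We write $e_i$ for the $i$-th unit vector, $\one$ for the vector of ones, and $w^z=\prod_iw_i^{z_i}$. The norm $\|\cdot\|$ is the $L_1$-norm of a vector and the largest absolute column sum of a matrix. Further, $\log^\pm a=\max(\pm\log a,0)$. The letter $c$ stands for a finite positive constant that depends only on the system and may change from line to line.

As in \cite{CPW}, a CTMC is \emph{ergodic for any initial condition} if, from every initial state, its law converges to a probability distribution. For a non-explosive chain on a countable space this means that a positive recurrent state is reached almost surely (a.s.) from every state. A discrete-time chain on a countable space reaches a positive recurrent state a.s.\ if and only if its one-dimensional laws are tight.

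\subsection{First-order systems with stochastic environments}

Consider species $S_1,\dots,S_d$ and finitely many reactions $y_r\to y_r'$, where $y_r\neq y'_r$ are in $\Z^d_{\ge0}$. The following is assumed throughout.

\begin{Assumption}\label{as:lin}
The environment $X$ is an irreducible, non-explosive, positive recurrent CTMC on a countable set $\Gamma$, with stationary distribution $\pi$ and holding rates $q_x$. Its transition rates do not depend on $Z$. In state $(x,z)$, each reaction is of one of the forms
\[
\text{Production: } 0\to y_r'\ \text{ at rate }\kappa_r(x),\qquad\quad
\text{First order: } S_j\to y_r'\ \text{ at rate }\kappa_r(x)z_j,
\]
where $\kappa_r\colon\Gamma\to[0,\infty)$ is not identically zero.
\end{Assumption}

We assume $|\Gamma|\ge2$, since a single state can be split into two identical ones. A first-order reaction is \emph{branching} if $\|y'_r\|\ge2$. A system without branching reactions is \emph{mono-molecular}. This includes every system satisfying the linearity assumption of \cite{CPW}. Put
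\[
M=\max\big(1,\max_r\|y_r'\|\big),\qquad \beta(x)=\sum_{r\text{ branching}}\kappa_r(x).
\]

We write $P_X$, $E_X$ and $\Var_X$ for conditioning on the whole path of $X$. Under $P_X$, molecules react independently, and we regard the products of a first-order reaction as the children of the reactant. On a bounded time interval, $\|Z\|$ is dominated under $P_X$ by a linear birth process with bounded jumps. Hence $Z$ is non-explosive and has conditional moments of all orders. We denote by $Z^\circ$ the process with the production reactions deleted.

\subsection{Cycles of the environment}

Define a matrix $A(x)$ and a vector $B(x)$ by
\[
A(x)e_j=\sum_{r\colon y_r=e_j}\kappa_r(x)(y'_r-e_j),\qquad B(x)=\sum_{r\colon y_r=0}\kappa_r(x)y_r'.
\]
Let $\Phi(s,t)$ solve $\partial_t\Phi(s,t)=A(X(t))\Phi(s,t)$ with $\Phi(s,s)=I$, and put $\Phi(t)=\Phi(0,t)$. These matrices are non-negative and invertible, have positive diagonal, and satisfy
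\[
E_XZ(t)=\Phi(t)Z(0)+\int_0^t\Phi(s,t)B(X(s))\,ds .
\]

Fix $o\in\Gamma$. Unless stated otherwise, $X(0)=o$. Let $0=\tau_0<\tau_1<\cdots$ be the times at which $X$ enters $o$. The pieces of the path between these times are called \emph{cycles}. They are i.i.d., and for $f\ge0$,
\begin{equation}\label{eq:cycle}
E\int_0^{\tau_1}f(X(s))\,ds=E(\tau_1)\sum_{x\in\Gamma}\pi(x)f(x).
\end{equation}
The mean output of one cycle is
\[
D=\int_0^{\tau_1}\Phi(s,\tau_1)B(X(s))\,ds .
\]

The sequence $Z_n=Z(\tau_n)$ is a Markov chain. Every $\kappa_r$ is positive somewhere and $X$ is irreducible. So any feasible finite sequence of reactions occurs with positive probability, with no other reaction in between. Thus $z$ leads to $z'$ for $(Z_n)$, and $(x,z)$ leads to $(x',z')$ for $(X,Z)$, exactly when some sequence of reactions, possibly empty, turns $z$ into $z'$.

\begin{Lemma}\label{lem:embed}
The process $(X,Z)$ is ergodic for any initial condition if and only if $(Z_n)$ reaches a positive recurrent state a.s.\ from every state.
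\end{Lemma}
\begin{proof}
The closed classes of $(X,Z)$ are the products of $\Gamma$ with the closed classes of $(Z_n)$. It therefore suffices to compare the positive recurrence of $z$ and of $(o,z)$. Start from $(o,z)$ and let $N$ be the return time of $(Z_n)$ to $z$. Wald's identity gives $E\tau_N=E(N)E(\tau_1)$ in $(0,\infty]$. So if $z$ is positive recurrent, then so is $(o,z)$. Conversely, suppose the excursions of $(X,Z)$ from $(o,z)$ have finite mean length. Each ends with a jump of $X$ with positive probability, and the first that does so ends at $\tau_N$. Hence $E\tau_N<\infty$.
\end{proof}

\section{A case study}\label{sec:case}

For a mono-molecular system and $m\ge1$, let
\[
J^{(m)}(v)=\frac{v}{1+E\min(v,-\log\|\Phi(\tau_m)\|)} .
\]
With one species that is produced and degraded, the sequence $E_XZ_n$ solves a scalar stochastic recurrence equation. By \cite[Theorem 2.1]{GM}, the associated perpetuity converges if and only if $EJ^{(1)}(\log^+D)<\infty$. With several species, a molecule can escape a period of fast degradation by being of the right type at the right time. It may then take many cycles before the effect of the degradation shows in $\|\Phi\|$.

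The following system makes this precise. It implements a binary counter, in the spirit of the automata with long shortest mortal words in \cite{Ryz}. Let $n\ge2$ and take $d=2n$ species $S_1,\dots,S_n,S_1',\dots,S_n'$. All holding rates of $X$ equal one. On leaving $o$, the environment draws $k$ uniformly from $\{0,\dots,n\}$ and, independently, an integer $l$ with $P(l\ge a)=1/a$ for $a=1,2,\dots$. It then visits the states $(k,l,1)$ and $(k,l,2)$ and returns to $o$. The reactions below have rate constant $e^l$, and all other rate constants are zero:
\[
\begin{array}{ll}
\text{in }(0,l,1): & 0\to S_1,\\[2pt]
\text{in }(k,l,1),\ k\ge1: & S_k\to0,\quad S_k\to S_i'\ (i<k),\quad S_j\to S_j'\ (j>k),\quad S_j\to S_i'\ (j<k,\text{ all }i),\\[2pt]
\text{in }(k,l,2): & S_j'\to S_j\ (\text{all }j).
\end{array}
\]
Every species can be converted into every other.

\begin{Proposition}\label{prop:counter}
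For this system, $EJ^{(m)}(\log^+\|D\|)$ is infinite if $m<2^n-1$ and finite if $m\ge2^n$.
\end{Proposition}
\begin{proof}
For $k\ge1$ let $f_k(j)$ be $\{j\}$, $\{1,\dots,k-1\}$ or $\{1,\dots,n\}$ according as $j>k$, $j=k$ or $j<k$. Let $f_0(j)=\{j\}$, and extend these maps to sets by taking unions. Give a non-empty set $V$ the value $\sum_{j\in V}2^{j-1}$. The map $f_k$ lowers the value by one if $k=\min V$, and does not lower it otherwise. Hence the shortest sequence of maps that empties $\{1,\dots,n\}$ has length $2^n-1$.

If $m<2^n-1$, then for all draws $k_1,\dots,k_m$ there are $j_0,\dots,j_m$ with $j_s\in f_{k_s}(j_{s-1})$. A molecule of $S_{j_0}$ performs each conversion along this route with conditional probability at least $(1-e^{-U})/n$, where $U$ is the corresponding holding time. Hence $-\log\|\Phi(\tau_m)\|$ has finite mean, and $J^{(m)}(v)\ge v/c$.

Now let $m\ge2^n$ and $v\ge2$. Consider the event that cycles $2,\dots,2^n$ follow the shortest emptying sequence, and that in the first $2^n$ cycles all values of $l$ are at least $\log v$ and all holding times are at least one. It has probability at least $c^{-1}(\log v)^{-2^n}$. On this event, a molecule that can react during a holding time fails to do so with conditional probability at most $e^{-v}$. A molecule that never fails is unprimed at time $\tau_1$ and degraded by time $\tau_{2^n}$. Thus $\|\Phi(\tau_m)\|\le2^{n+1}e^{-v}$ on the event, and $J^{(m)}(v)\le c(\log v)^{2^n}$.

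Finally, $\|D\|=e^lU1_{\{k=0\}}$ with $U$ a unit exponential variable. The claim follows because $l$ has infinite mean, while $\log l$ has moments of all orders.
\end{proof}

Theorem \ref{thm:mono} will show that this system is ergodic. A test of this form that uses fewer than $2^{d/2}-1$ cycles therefore gives the wrong answer.

\section{The general case}\label{sec:general}

\subsection{Classes of species and the growth assumption}

Draw an edge from $S_j$, or from $0$, to $S_i$ if some reaction with that reactant has $S_i$ in its product. Write $S_j\transf S_i$ if there is a directed path, possibly of length zero, from $S_j$ to $S_i$. A species is \emph{produced} if there is a path to it from $0$. A \emph{class} is an equivalence class of species under mutual reachability. We write $S_i\transf K$ if the species of the class $K$ can be reached from $S_i$.

\begin{Definition}
A class $K$ is
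\begin{itemize}
\item \emph{conservative} if every reaction with reactant in $K$ has exactly one product molecule in $K$,
\item \emph{autocatalytic} if some reaction with reactant in $K$ has at least two product molecules in $K$,
\item \emph{fed} if its species are produced or can be reached from a conservative class other than $K$.
\end{itemize}
We say that $K$ \emph{dies out} if $Z^\circ$, started from any state supported by $K$, a.s.\ eventually has no molecule in $K$.
\end{Definition}

A species is called fed if its class is. Anything reachable from a fed species is fed. The next lemma is proved in the Appendix.

\begin{Lemma}\label{lem:alt}
A class $K$ that is not conservative has one of the following properties.
\begin{enumerate}[(I)]
\item From any state, $K$ can be emptied by finitely many reactions with reactants in $K$.
\item There is a non-empty $K'\subseteq K$ such that no reaction lowers the number of molecules in $K'$. From any state with a molecule in $K$, this number can be raised by reactions with reactants in $K$.
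\end{enumerate}
\end{Lemma}

We measure the amount of branching in the $k$-th cycle by
\[
\rho_k=\log\Big(1+\int_{\tau_{k-1}}^{\tau_k}\beta(X(s))\,ds\Big)+\sup_{\tau_{k-1}\le s\le t\le\tau_k}\log\|\Phi(s,t)\|,
\qquad R_n=\rho_1+\dots+\rho_n .
\]
The $\rho_k$ are i.i.d., finite and non-negative.

\begin{Assumption}[Growth assumption]\label{as:growth}
$E\rho_1<\infty$.
\end{Assumption}

The column sums of $A(x)$ are at most $M\beta(x)$, so $\rho_1\le(M+1)\int_0^{\tau_1}\beta(X(s))\,ds$. By \eqref{eq:cycle}, Assumption \ref{as:growth} holds whenever $\sum_x\pi(x)\beta(x)<\infty$. In particular, it holds for every mono-molecular system and for every finite environment.

\subsection{The matrices $\Phi_K$}

The matrix $\Phi$ is block triangular, with one diagonal block $\Phi_K$ for each class $K$. Under Assumption \ref{as:growth}, the subadditive ergodic theorem \cite{Kin} gives the Lyapunov exponent
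\[
\gamma_K=\lim_{n\to\infty}\frac1n\log\|\Phi_K(\tau_n)\|=\inf_{n\ge1}\frac1nE\log\|\Phi_K(\tau_n)\|\in[-\infty,\infty)\qquad\text{a.s.}
\]
The infimum is also a limit. For $v\ge0$ define
\[
\xi_K=\log^-\|\Phi_K(\tau_{2^{|K|}-1})\|,\qquad H_K(v)=1+E\min(\xi_K,v),\qquad J_K(v)=\frac{v}{H_K(v)} .
\]
The function $H_K$ is concave, non-decreasing and at least one. Hence $J_K$ is non-decreasing, and for $v>0$, $v'\ge0$,
\begin{equation}\label{eq:J}
J_K(v)\le v,\qquad J_K(v+v')\le J_K(v)+v',\qquad J_K(v')\le(1+v'/v)J_K(v).
\end{equation}

We shall use the normalised matrices $G(k,n)=e^{-(R_n-R_k)}\Phi(\tau_k,\tau_n)$ and their diagonal blocks $G_K(k,n)$. They have norm at most one.

Choose a closed path from $o$ that $X$ can follow and on which every $\kappa_r$ is positive somewhere. Repeat it $d$ times, and let $\ell$ be the number of cycles in the resulting path. When $X$ follows this path, $\Phi(\tau_\ell)_{ji}>0$ whenever $S_i\transf S_j$. Hence there are $\varepsilon,p\in(0,1)$ such that the event
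\begin{equation}\label{eq:good}
G(k,k+\ell)_{ji}\ge\varepsilon\quad\text{whenever }S_i\transf S_j
\end{equation}
has probability at least $p$. We group the cycles into consecutive \emph{blocks} of $\ell$ cycles. A block is \emph{good} if it satisfies \eqref{eq:good}, and \emph{bad} otherwise.

The next lemma explains the number $2^{|K|}-1$. It is a quantitative form of the subset construction for automata. For matrices $G_1,G_2,\dots$ and $I=\{k_1<\dots<k_s\}$, write $G_I=G_{k_s}\cdots G_{k_1}$.

\begin{Lemma}\label{lem:short}
Let $G_1,\dots,G_r$ be $n\times n$ matrices with entries in $[0,1]$, and let $m=2^n-1$. There is a set $I\subseteq\{1,\dots,r\}$ with $1\le|I|\le m$ such that
\[
\|G_I\|\le n^m\|G_r\cdots G_1\|^{1/r}.
\]
\end{Lemma}
\begin{proof}
Take $\delta>\|G_r\cdots G_1\|^{1/r}$. For $V\subseteq\{1,\dots,n\}$ put
\[
f_k(V)=\{i\colon (G_k)_{ij}\ge\delta\text{ for some }j\in V\}.
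\]
All entries of $G_r\cdots G_1$ are smaller than $\delta^r$, so $f_r\circ\dots\circ f_1$ maps the full set to the empty set. Let $I$ index a shortest subsequence of the maps with this property. The successive images of the full set along it are distinct, since otherwise a segment could be deleted. Thus $|I|\le m$.

A column sum of $G_I$ is a sum of $n^{|I|}$ products of entries, and each product has a factor smaller than $\delta$. Hence $\|G_I\|\le n^m\delta$. There are finitely many sets $I$, so we may let $\delta$ decrease to $\|G_r\cdots G_1\|^{1/r}$.
\end{proof}

\begin{Lemma}\label{lem:trunc}
Suppose Assumption \ref{as:growth} holds. There is $c_0>0$ such that for every class $K$, $N\ge0$ and $v>0$,
\[
E\min\big(-\log\|G_K(0,N\ell)\|,\,v\big)\le c_0NH_K(v).
\]
\end{Lemma}
\begin{proof}
Put $m=2^{|K|}-1$, $G_k=G_K(k-1,k)$ and $\psi(I)=-\log\|G_I\|\ge0$. The $G_k$ are i.i.d. So if $|I|\le m$, then $\psi(I)$ has the law of $\psi(\{1,\dots,|I|\})\le\psi(\{1,\dots,m\})\le\xi_K+R_m$. Consequently
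\begin{equation}\label{eq:shortI}
E\min(\psi(I)+m\log d,\,v)\le cH_K(v).
\end{equation}

Let $\Delta$ be the union of $r$ consecutive blocks. By Lemma \ref{lem:short},
\[
\min(\psi(\Delta),v)\le r\ell\sum_{I\subseteq\Delta,\ 1\le|I|\le m}\min(\psi(I)+m\log d,\,v).
\]
The sum has at most $(r\ell)^m$ terms. Each $I$ misses at least $r-m$ of the blocks, and these blocks are independent of $\psi(I)$. By \eqref{eq:shortI},
\begin{equation}\label{eq:run}
E\big[\min(\psi(\Delta),v);\ \text{all blocks of $\Delta$ are bad}\big]\le c(r\ell)^{m+1}(1-p)^{r-m}H_K(v).
\end{equation}

If $C,C'$ are non-negative matrices and all entries of $C''$ are at least $\varepsilon$, then $\|C'C''C\|\ge\varepsilon\|C'\|\|C\|$. Applying this at each good block gives
\[
\psi(\{1,\dots,N\ell\})\le N\log(1/\varepsilon)+\sum_\Delta\psi(\Delta),
\]
where $\Delta$ ranges over the maximal runs of bad blocks among the first $N$. Truncate at $v$ and take expectations. A run of length $r$ has at most $N$ possible positions, and the right side of \eqref{eq:run} is summable in $r$. The lemma follows.
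\end{proof}

\section{Finite-time fluctuations}\label{sec:finite}

For mono-molecular systems the conditional law of $Z(t)$ is known explicitly \cite{JH,CPW}. In general we use the following bound instead. What matters is that fast production, conversion or degradation does not spoil it.

\begin{Lemma}\label{lem:var}
For every deterministic initial state, $w\in[0,1]^d$ and $n\ge1$,
\[
\Var_X(w^\top Z_n)\le4M^2e^{R_n}E_X(w^\top Z_n).
\]
The same holds for $Z^\circ$.
\end{Lemma}
\begin{proof}
Put $t=\tau_n$, $\mu=E_X(w^\top Z(t))$ and $h(s)=\Phi(s,t)^\top w$. Then $h'=-A(X)^\top h$ and $0\le h_j(s)\le\|\Phi(s,t)\|$. Under $P_X$,
\[
h(s)^\top Z(s)+\int_s^th(u)^\top B(X(u))\,du,\qquad 0\le s\le t,
\]
is a martingale with terminal value $w^\top Z(t)$. Let $\bar\lambda_r(s)$ be the conditional mean rate of reaction $r$ at time $s$. It follows that
\[
E_X(h(s)^\top Z(s))\le\mu,\qquad \Var_X(w^\top Z(t))=\int_0^t\sum_r\bar\lambda_r\big(h^\top(y_r'-y_r)\big)^2ds .
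\]

Let $Q(s)=\sum_jh_j(s)^2E_XZ_j(s)$. Differentiation gives $Q'=\sum_r\bar\lambda_rg_r$, where
\[
g_r=\sum_ky'_{rk}h_k^2\quad\text{if }y_r=0,\qquad
g_r=\sum_ky'_{rk}(h_k-h_j)^2-(\|y'_r\|-1)h_j^2\quad\text{if }y_r=e_j .
\]
For a first-order reaction that is not branching, $(h^\top(y'_r-y_r))^2=g_r$. For a production reaction, $(h^\top y_r')^2\le Mg_r$ by the Cauchy--Schwarz inequality. For a branching reaction with reactant $S_j$, write
\[
h^\top(y'_r-e_j)=\sum_ky'_{rk}(h_k-h_j)+(\|y_r'\|-1)h_j .
\]
The same inequality then gives $(h^\top(y'_r-e_j))^2\le2Mg_r+4M^2h_j^2$. Since $Q(0)\ge0$ and $Q(t)\le\mu$, summation and integration yield
\[
\Var_X(w^\top Z(t))\le2M\mu+4M^2\mu\int_0^t\beta(X(s))\|\Phi(s,t)\|\,ds\le4M^2e^{R_n}\mu .\qedhere
\]
\end{proof}

\section{Ergodicity and the stationary distribution}\label{sec:erg}

\subsection{Necessary and sufficient conditions for ergodicity}

The conditions that will appear are the following.
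\begin{enumerate}[(C1)]
\item $\gamma_K\le0$ for every class $K$.
\item $\gamma_K<0$ for every fed class $K$.
\item $EJ_K(\log^+D_i)<\infty$ whenever $S_i\transf K$.
\end{enumerate}

\begin{Theorem}\label{thm:mono}
A mono-molecular system is ergodic for any initial condition if and only if (C3) holds and every produced species $S_i$ satisfies $S_i\transf S_j$ for some species with a reaction $S_j\to0$.
\end{Theorem}

The condition on the produced species is that of \cite{CPW}: every properly produced species is properly degraded. The theorem shows in particular that the criterion does not depend on the choice of $o$. It is a special case of the next result.

\begin{Theorem}\label{thm:main}
Suppose Assumption \ref{as:growth} holds.
\begin{enumerate}[(a)]
\item If (C1)--(C3) hold, then $(X,Z)$ is ergodic for any initial condition.
\item If $(X,Z)$ is ergodic for any initial condition, then (C1) and (C3) hold. So does (C2), unless $\Gamma$ is infinite and some fed autocatalytic class has $\gamma_K=0$.
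\item If $\Gamma$ is finite, then Assumption \ref{as:growth} and (C3) are automatic, and $(X,Z)$ is ergodic for any initial condition if and only if (C1) and (C2) hold.
\end{enumerate}
\end{Theorem}

Both theorems are proved in Section \ref{sec:proof}. Condition (C3) can often be read from the rates.

\begin{Proposition}\label{prop:rates}
Suppose Assumption \ref{as:growth} holds, and consider the conditions
\begin{gather}
\sum_{x\in\Gamma}\pi(x)\,q_x\log\Big(1+\frac{\|B(x)\|}{q_x}\Big)<\infty,\label{eq:rates}\\
E\log\Big(1+\int_0^{\tau_1}\|B(X(s))\|\,ds\Big)<\infty.\label{eq:logmoment}
\end{gather}
Then \eqref{eq:rates} implies \eqref{eq:logmoment}, and \eqref{eq:logmoment} implies (C3). If the rate constants of all first-order reactions are $\pi$-integrable, then (C3) is equivalent to \eqref{eq:logmoment}.
\end{Proposition}
\begin{proof}
By \eqref{eq:cycle}, a cycle visits $x$ on average $\pi(x)q_xE\tau_1$ times. The function $\log(1+\cdot)$ is subadditive and concave. Splitting the integral over the visits and applying Jensen's inequality to each holding time gives the first implication. The second follows from $J_K(v)\le v$ and $\|D\|\le e^{\rho_1}\int_0^{\tau_1}\|B(X(s))\|\,ds$.

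For the last claim, let $a(x)$ be the sum of the first-order rate constants. Then $\Phi(s,t)_{ii}\ge\exp(-\int_s^ta(X(u))\,du)$. If $a$ is $\pi$-integrable, this gives $E\xi_K<\infty$, so $J_K(v)\ge v/c$. It also gives
\[
\int_0^{\tau_1}\|B(X(s))\|\,ds\le\|D\|\exp\Big(\int_0^{\tau_1}a(X(s))\,ds\Big).
\]
Hence (C3) implies \eqref{eq:logmoment}.
\end{proof}

Since $q\log(1+b/q)\le b$, Theorem \ref{thm:mono} and \eqref{eq:rates} contain \cite[Theorem 6.1]{CPW}. When all exponents are negative, the sufficiency of \eqref{eq:logmoment} is essentially Key's theorem \cite{Key}.

Condition \eqref{eq:rates} is sometimes necessary for \eqref{eq:logmoment}. Suppose there are disjoint events $\Omega_x$, $x\neq o$, determined by the jump chain of the first cycle, such that
\begin{equation}\label{eq:disjoint}
x\text{ is visited on }\Omega_x,\qquad P(\Omega_x)\ge c^{-1}\pi(x)q_x .
\end{equation}
Given $\Omega_x$, the first holding time in $x$ exceeds $1/q_x$ with probability $e^{-1}$. So \eqref{eq:logmoment} implies \eqref{eq:rates} in this case. This applies to every star-shaped environment with centre $o$, and to Example \ref{ex:gene} below.

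\subsection{Connecting extinction with properties of $\Phi$}

Let $L(z)\in[0,\infty]$ be the mean of $\inf\{n\ge0\colon Z^\circ(\tau_n)=0\}$ when $Z^\circ(0)=z$. By the branching property,
\begin{equation}\label{eq:L}
\max(L(z),L(z'))\le L(z+z')\le L(z)+L(z').
\end{equation}

\begin{Lemma}\label{lem:exp}
Suppose Assumption \ref{as:growth} holds, and let $K$ be a class.
\begin{enumerate}[(a)]
\item If $K$ is conservative, then $\gamma_K=0$. If it is neither conservative nor autocatalytic, then $\gamma_K<0$.
\item If $K$ is not conservative, then it dies out if and only if $\gamma_K\le0$.
\item If $\Gamma$ is finite and $L(e_i)<\infty$ for all $S_i\in K$, then $\gamma_K<0$.
\end{enumerate}
\end{Lemma}

The proof is in the Appendix. Part (b) is a version, under our hypotheses, of the extinction criteria of \cite{AK,Tan}. Part (c) handles the critical case without the non-degeneracy conditions under which critical survival probabilities are usually studied, as in \cite{VD}.

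The next lemma is the main estimate. It plays the role that Erickson's bounds on the renewal function \cite{Eri} play in the scalar theory. Put $J^i=\max_{K\colon S_i\transf K}J_K$. This function also satisfies \eqref{eq:J}.

\begin{Lemma}\label{lem:time}
Suppose Assumption \ref{as:growth} holds. For all $n\ge1$,
\begin{enumerate}[(a)]
\item $J^i(\log n)\le c(1+L(ne_i))$,
\item $L(ne_i)\le c(1+J^i(\log n))$, provided $\gamma_K<0$ whenever $S_i\transf K$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) Let $S_i\transf K$ and $v=\log(n\varepsilon/(8M^2))$. We may assume $v>0$. Put $N=\lfloor J_K(v)/(2c_0)\rfloor$ and $k=(N+1)\ell$. By Lemma \ref{lem:trunc} and Markov's inequality, $\|G_K(\ell,k)\|\ge e^{-v}$ with probability at least $1/2$. Independently, the first block is good with probability at least $p$.

When both events occur, $\|G(0,k)e_i\|\ge\varepsilon e^{-v}$. Starting from $ne_i$, we then have $E_X\|Z^\circ(\tau_k)\|\ge8M^2e^{R_k}$. Lemma \ref{lem:var} with $w=\one$ and Chebyshev's inequality give $P_X(Z^\circ(\tau_k)=0)\le1/2$. Therefore
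\[
L(ne_i)\ge pk/4\ge pJ_K(v)/(8c_0),
\]
and (a) follows from \eqref{eq:J}.

(b) We first treat one class $K$ with $\gamma_K<0$. Choose $m'\ge2^{|K|}-1$ such that $\zeta=-\log\|\Phi_K(\tau_{m'})\|$ has mean in $(0,\infty]$, and let $h(v)=E\min(\zeta,v)$. There is $v_0\ge1$ with $h(v_0)>0$. Since $\zeta\ge\xi_K-R_{m'}$, we have $H_K\le h+c$. Hence $H_K(v)\le ch(v)$ for $v\ge v_0$.

Let $\zeta_1,\zeta_2,\dots$ be the copies of $\zeta$ given by successive groups of $m'$ cycles. For $v\ge v_0$, let $\nu(v)$ be the first $k$ with $\sum_{j\le k}\min(\zeta_j,v)\ge v$. Up to that index the sums are at most $2v$. Wald's identity, applied to bounded truncations of $\nu(v)$, gives
\[
E\nu(v)\le2v/h(v)\le cJ_K(v).
\]
Suppose $K$ holds at most $e^v$ molecules and receives none from outside. After $m'\nu(v)$ cycles, the conditional mean number of molecules in $K$ is at most one. Continue in rounds, each defined as $m'\nu(v_0)$ for the remaining cycles. After $k$ rounds, $K$ is non-empty with probability at most $e^{-k}$, and the length of the next round is independent of this event. So the mean number of cycles needed to empty $K$ is at most
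\begin{equation}\label{eq:oneclass}
m'E\nu(v)+m'E\nu(v_0)\sum_{k\ge0}e^{-k}\le c(1+J_K(v)).
\end{equation}
By enlarging $c$, the final bound extends to all $v\ge0$.

Now list the classes reachable from $S_i$ as $K_1,K_2,\dots$, so that none leads to an earlier one. Start $Z^\circ$ from $ne_i$ and put $v=1+\log n$. Let $N_j$ be the first $k$ at which $K_1,\dots,K_j$ are all empty at time $\tau_k$, with $N_0=0$. We show by induction that $EN_j\le c(1+J^i(v))$.

Put $V_k=\log(1+\|Z^\circ(\tau_k)\|)$. By Jensen's inequality under $P_X$, the sequence $V_k-kE\rho_1$ is a supermartingale. Optional stopping, Fatou's lemma and the induction hypothesis give $EV_{N_j}\le v+E(\rho_1)EN_j\le cv$. By the strong Markov property, \eqref{eq:oneclass} and \eqref{eq:J},
\[
E(N_{j+1}-N_j)\le c\big(1+EJ^i(V_{N_j})\big)\le c\big(1+(1+EV_{N_j}/v)J^i(v)\big)\le c(1+J^i(v)).
\]
There are at most $d$ steps and $J^i(v)\le1+J^i(\log n)$, which proves (b).
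\end{proof}

\subsection{Proof of Theorems \ref{thm:mono} and \ref{thm:main}}\label{sec:proof}

We first reduce ergodicity to a statement about extinction times. This step does not use Assumption \ref{as:growth}. Call a state \emph{basic} if it is supported by the conservative classes; the state $0$ is basic. Let $z^F$ be the state $z$ with the species that are not fed set to zero. A subscript $z$ on $P$ or $E$ indicates $Z(0)=z$.

\begin{Proposition}\label{prop:soft}
The process $(X,Z)$ is ergodic for any initial condition if and only if
\begin{enumerate}[(i)]
\item every class that is not conservative dies out,
\item $L(e_i)<\infty$ for every fed species $S_i$,
\item $E_zL(Z_1^F)<\infty$ for every basic state $z$.
\end{enumerate}
In that case no conservative class is fed, basic states are positive recurrent, and every state leads to a basic state.
\end{Proposition}
\begin{proof}
We use Lemma \ref{lem:embed}. Suppose first that $(X,Z)$ is ergodic for any initial condition. The number of molecules in a conservative class never decreases. If the class were fed, then from a suitable basic state this number could be raised again and again, and no recurrent state could be reached. Alternative (II) of Lemma \ref{lem:alt} is excluded in the same way, by starting with a molecule in $K'$. So no conservative class is fed, and all other classes satisfy (I). Emptying these classes in order shows that every state leads to a basic state.

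Let $z$ be basic. A state reachable from $z$ has the same totals in the conservative classes, and all its other molecules are fed. It leads back to $z$: first restore the conservative molecules, and then empty the fed classes in order. Hence $z$ is positive recurrent. The chain cannot return to $z$ before the descendants of $Z_1^F$ have disappeared, which gives (iii).

Each fed species is present in some state reachable from a basic state $z$. From there the mean time to reach $z$ is finite, which gives (ii), and (i) for fed classes. Finally, let $K$ be neither fed nor conservative, and start from a state supported by $K$. Then $K$ receives no molecules from outside. It can be emptied and then stays empty. So it is empty in every reachable recurrent state, and (i) follows.

Conversely, assume (i)--(iii). By (ii), no conservative class is fed. A class that is neither fed nor conservative receives molecules only from classes of the same kind. By (i), all these classes a.s.\ become empty, one after another, and stay so. We may thus assume that they are empty at time zero. The conservative part of $Z_n$ then stays in a finite set $\mathcal B$ of basic states.

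For $k\ge1$, the $k$-th \emph{cohort} consists of the fed molecules at time $\tau_k$ that do not descend from fed molecules present at $\tau_{k-1}$. Cohort $0$ consists of the fed molecules at time zero. Let $T_k$ be the number of cycles after $\tau_k$ until cohort $k$ has no descendants. By (ii), $T_0<\infty$ a.s. For $k\ge1$,
\[
P(T_k>j)\le a_j:=\sum_{z\in\mathcal B}P_z(T_1>j),
\]
and $\sum_ja_j<\infty$ by (iii).

Let $n\ge j\ge1$. Outside an event of probability at most $P(T_0>j)+\sum_{i\ge j}a_i$, the cohorts $0,\dots,n-j$ have no descendants at time $\tau_n$. The molecules at time $\tau_n$ that do not descend from these cohorts have a law that is a mixture of the finitely many laws of $Z_j$ under $P_z$, $z\in\mathcal B$. Taking $j$ large shows that $(Z_n)$ is tight.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Y$ be the state at time $\tau_1$ when $Z(0)=0$, so that $E_XY=D$. We claim that
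\begin{equation}\label{eq:YD}
EJ^i(\log^+Y_i)<\infty\quad\Longleftrightarrow\quad EJ^i(\log^+D_i)<\infty .
\end{equation}
By \eqref{eq:J}, $J^i(\log^+Y_i)\le J^i(\log^+D_i)+Y_i/\max(D_i,1)$, and the last term has mean at most one. This gives one implication. If $D_i\ge32M^2e^{\rho_1}$, then Lemma \ref{lem:var} and Chebyshev's inequality give $P_X(Y_i\ge D_i/2)\ge1/2$. Hence in all cases
\[
J^i(\log^+D_i)\le2E_XJ^i(\log^+Y_i)+\rho_1+c,
\]
which gives the other.

(a) We verify the conditions of Proposition \ref{prop:soft}. Condition (i) follows from (C1) and Lemma \ref{lem:exp}(b). By (C2), Lemma \ref{lem:time}(b) applies to every fed species. This gives (ii) and, with \eqref{eq:L},
\[
L(z^F)\le c\Big(1+\sum_iJ^i(\log^+z_i)\Big)\le c\big(1+\log(1+\|z\|)\big)\qquad\text{for all }z.
\]
As $Y=Y^F$, it follows from (C3) and \eqref{eq:YD} that $EL(Y)<\infty$. For a basic initial state $z$, write $Z_1=Y+Y'$, where $Y'$ counts the descendants of $z$. By Jensen's inequality, $E\log(1+\|Y'\|)\le\log(1+\|z\|)+E\rho_1$. Hence $EL((Y')^F)<\infty$, and (iii) follows from \eqref{eq:L}.

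(b) Conditions (i)--(iii) of Proposition \ref{prop:soft} hold. Condition (C1) follows from (i) and Lemma \ref{lem:exp}(a),(b). By (iii), $EL(Y)<\infty$, so (C3) follows from \eqref{eq:L}, Lemma \ref{lem:time}(a) and \eqref{eq:YD}. A fed class $K$ is not conservative. If it is not autocatalytic, then $\gamma_K<0$ by Lemma \ref{lem:exp}(a). If $\Gamma$ is finite, then $\gamma_K<0$ by (ii) and Lemma \ref{lem:exp}(c). In the remaining case $\gamma_K\le0$ by (C1).

(c) For finite $\Gamma$, the function $\beta$ is bounded and \eqref{eq:rates} holds. The claim follows from (a), (b) and Proposition \ref{prop:rates}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mono}]
Here $\rho_1=0$ and no class is autocatalytic. No edge leaves a conservative class, so the fed species are the produced ones. By Lemma \ref{lem:exp}(a), (C1) always holds, and (C2) says that no produced class is conservative. Every species leads to a class that no edge leaves, and such a class is conservative exactly when it has no reaction $S_j\to0$. Thus (C2) is the stated condition on produced species, and Theorem \ref{thm:main} applies.
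\end{proof}

\subsection{The stationary distributions}

In this subsection $X$ is stationary and indexed by the real line. Let $K_1,\dots,K_h$ be the conservative classes. For $s\le0$ and $w\in[0,1]^d$, let $F_i(s,w)$ be the conditional generating function, given $X$, of the descendants at time $0$ of one molecule of $S_i$ present at time $s$. For a mono-molecular system,
\[
F(s,w)=\one-\Phi(s,0)^\top(\one-w).
\]

\begin{Theorem}\label{thm:stat}
Suppose $(X,Z)$ is ergodic for any initial condition and no edge leaves a conservative class; the latter is automatic for mono-molecular systems. Then $p_l=\lim_{t\to\infty}\Phi(-t,0)e_j$ exists a.s.\ and is the same for all $S_j\in K_l$. For each $n\in\Z_{\ge0}^h$ there is exactly one closed communicating class with $n_l$ molecules in $K_l$ for all $l$. Its stationary distribution $\widehat\pi_n$ satisfies
\begin{equation}\label{eq:stat}
\sum_z\widehat\pi_n(x,z)w^z=E\bigg[1_{\{X(0)=x\}}\prod_{l=1}^h(w^\top p_l)^{n_l}\exp\Big(-\sum_{r\colon y_r=0}\int_{-\infty}^0\kappa_r(X(s))\big(1-F(s,w)^{y'_r}\big)\,ds\Big)\bigg].
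\end{equation}
\end{Theorem}
\begin{proof}
The columns of $\Phi_{K_l}(-t,0)$ are probability vectors. For $t'>t$, the columns at $t'$ are convex combinations of those at $t$. Their convex hull therefore decreases, and each good block multiplies its diameter by at most $1-\varepsilon$. There are a.s.\ infinitely many disjoint good blocks in the past, so the hull shrinks to a point.

The description of the closed classes follows from the last assertion of Proposition \ref{prop:soft} and its proof. Start the system at time $-t$ from a basic state $z$ with totals $n$. The law of $(X(0),Z(0))$ converges to $\widehat\pi_n$ as $t\to\infty$. Given $X$, the production times form independent Poisson processes, so
\[
E_Xw^{Z(0)}=\prod_j\big(w^\top\Phi(-t,0)e_j\big)^{z_j}\exp\Big(-\sum_{r\colon y_r=0}\int_{-t}^0\kappa_r(X(s))\big(1-F(s,w)^{y'_r}\big)\,ds\Big).
\]
Bounded convergence gives \eqref{eq:stat}.
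\end{proof}

Consider a mono-molecular system. For $1\le\|\nu\|\le M$, let $g_r(s,\nu)$ be the coefficient of $w^\nu$ in the polynomial $F(s,w)^{y'_r}$, and put
\[
\Lambda_\nu=\sum_{r\colon y_r=0}\int_{-\infty}^0\kappa_r(X(s))\,g_r(s,\nu)\,ds .
\]
The exponent in \eqref{eq:stat} is $-\sum_\nu\Lambda_\nu(1-w^\nu)$. Letting $w\uparrow\one$ shows that the $\Lambda_\nu$ are finite a.s. Given the environment, the stationary count is thus a sum of independent multinomial vectors with parameters $(n_l,p_l)$ and vectors $\nu N_\nu$, where $N_\nu$ is Poisson with mean $\Lambda_\nu$. When molecules are produced one at a time, this is the Poisson mixture of \cite[Theorem 6.7]{CPW}.

\begin{Corollary}
For a mono-molecular system, the perpetuity $W=\int_{-\infty}^0\Phi(s,0)B(X(s))\,ds$ is finite a.s.\ if and only if the conditions of Theorem \ref{thm:mono} hold.
\end{Corollary}
\begin{proof}
If they hold, then $W=\sum_\nu\nu\Lambda_\nu$ is finite. Conversely, a system started from $z$ at time $-t$ has $E_X\|Z(0)\|\le\|z\|+\|W\|$ for all $t$. If $W$ is finite, this gives tightness, and hence ergodicity, from every initial state.
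\end{proof}

\section{Gene expression and autocatalysis}\label{sec:ex}

\begin{Example}\label{ex:gene}
Consider \eqref{eq:gene}, where $E$ is produced at rate $a>0$ and each of its molecules is degraded at rate one. Then $\pi$ is Poisson with mean $a$, and $q_x=a+x$. Let $b(x)$ be the transcription rate, and let the rate constants of the last three reactions grow at most polynomially in $x$. Assumption \ref{as:growth} holds, and (C1) and (C2) hold by Lemma \ref{lem:exp}(a).

Take $o=0$. A cycle reaches $x\ge1$ with probability $(\sum_{k<x}k!\,a^{-k})^{-1}$, which is asymptotic to $a^{x-1}/(x-1)!$. So the events $\Omega_x$ that the maximum of the cycle equals $x$ satisfy \eqref{eq:disjoint}. By Theorem \ref{thm:main} and Proposition \ref{prop:rates}, ergodicity is equivalent to \eqref{eq:rates}, that is, to
\[
\sum_{x\ge1}\frac{a^x}{(x-1)!}\log(1+b(x))<\infty .
\]
For instance, $b(x)=\exp(e^x)$ gives an ergodic system with infinite mean transcription rate. On the other hand, $\sum_x\pi(x)\log(1+b(x))<\infty$ is not sufficient, as $\log(1+b(x))=1/(x^2\pi(x))$, $x\ge1$, shows.
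\end{Example}

One might hope that (C1)--(C3) characterise ergodicity for all first-order systems. The next two examples refute this. Both concern the network
\[
0\to S,\qquad S\to2S,\qquad S\to0 .
\]
Let $s_k$ be the probability that the molecules produced in the first cycle have a descendant at time $\tau_k$. If $\sum_ks_k<\infty$, then condition (iii) of Proposition \ref{prop:soft} holds. For this network (iii) implies (i) and (ii), so the system is ergodic.

\begin{Example}[Assumption \ref{as:growth} cannot be dropped]\label{ex:super}
Fix $0<\alpha<1$. From $o$, the environment jumps to an integer $l$ with $P(l\ge a)=a^{-\alpha}$, $a=1,2,\dots$, and then back to $o$. All holding rates equal one. The three rate constants are $1$, $1+g(x)$ and $g(x)$, where $g(o)=0$ and $g(l)=e^l$. Then $A=B=1$ and $\gamma_{\{S\}}=2$. Moreover, $\rho_1$ has moments of all orders below $\alpha$.

By Kendall's formula \cite{Ken}, a molecule present at time $s$ has descendants at time $t$ with conditional probability $(1+\int_s^tg(X(u))e^{s-u}du)^{-1}$. Since $D\le e^{\tau_1}$,
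\[
s_k\le E\min\Big(1,\ e^{\tau_k}\Big/\int_{\tau_1}^{\tau_k}g(X(u))\,du\Big).
\]
Outside an event of probability at most $c\exp(-k^{1-\alpha}/c)$, we have $\tau_k\le3k$, and one of the cycles $2,\dots,k$ spends at least one time unit in a state $l\ge4k$. The ratio is then at most $e^{-k}$. So the system is ergodic although its Lyapunov exponent is positive.

With $g=1$ instead, $X$, $A$ and $B$ are unchanged, but the system is not ergodic by Theorem \ref{thm:main}(b). Hence no criterion expressed through $X$, $A$ and $B$ alone can cover all first-order systems.
\end{Example}

\begin{Example}[The critical exception occurs]\label{ex:crit}
The environment leaves $o$ at rate one and draws an integer $l$ with $P(l\ge a)=a^{-3/2}$, $a=1,2,\dots$. It then runs through a path of $2l^2$ states, each with holding rate $l$, and returns to $o$. The mean cycle length $1+2El$ is finite. Production occurs only in $o$, the reaction $S\to0$ only on the first half of the path, and $S\to2S$ only on the second half. Each has rate constant one there, so Assumption \ref{as:growth} holds.

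Let $V_j$ and $V_j'$ be the durations of the two halves in cycle $j$, and put $\eta_j=V_j'-V_j$. Given $l$, the two durations are independent gamma variables with mean $l$ and variance one. Hence $\gamma_{\{S\}}=E\eta_1=0$. Also $P(V_1>v)\ge c^{-1}v^{-3/2}$ for $v\ge1$, and
\[
Ee^{\theta\eta_1}=E(1-\theta^2/l^2)^{-l^2}\le e^{2\theta^2}\qquad\text{for }|\theta|\le1/2 .
\]
Doob's inequality and independence give
\[
P\Big(\max_{j\le k}(\eta_1+\dots+\eta_j)>k^{3/5}\Big)\le e^{-k^{1/5}/8},\qquad P\Big(\max_{j\le k}V_j\le2k^{3/5}\Big)\le e^{-k^{1/10}/c}.
\]
Let $U$ be the first holding time in $o$. Halfway along the path of cycle $j$, the molecules produced in the first cycle have $U\exp(\eta_1+\dots+\eta_{j-1}-V_j)$ descendants in conditional mean. Outside the two events above, this is at most $U\exp(-k^{3/5})$ for some $j\le k$. Thus $\sum_ks_k<\infty$. The system is ergodic and has bounded rate constants, yet (C2) fails.
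\end{Example}

\section{Discussion}

Ergodicity is now characterised for all mono-molecular systems in a countable ergodic environment, and for all first-order systems in a finite one. The argument has two parts. Ergodicity amounts to the output of one cycle having a finite mean lifetime, and the mean lifetime of $n$ molecules is of order $J^i(\log n)$. The resulting test answers the question of \cite{Erh} for the matrices generated by mono-molecular systems. Non-negativity is essential to our proof, and we make no claim about general real matrices.

Some questions remain. In the situations of Examples \ref{ex:super} and \ref{ex:crit}, Proposition \ref{prop:soft} is still exact, but we have no explicit test. The number of cycles needed in (C3) for a class of even size $d$ lies between $2^{d/2}-1$ and $2^d-1$, and we do not know the exact value. Finally, when (C3) fails we have not separated null recurrence from transience. The criteria of \cite{Zer} are a natural starting point for this.

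\section{Appendix}

\subsection{Proof of Lemma \ref{lem:alt}}

Let $K'$ be the set of species in $K$ for which no finite sequence of reactions turns a single molecule into descendants that all lie outside $K$. If $K'$ is empty, then (I) holds. Suppose it is not. A reaction with reactant in $K'$ must have a product molecule in $K'$, so the number of molecules in $K'$ never decreases.

If $K'=K$, then some reaction with reactant in $K$ has two product molecules in $K$, because $K$ is not conservative. Its reactant can be obtained from any molecule in $K$. If $K'\ne K$, then some reaction with reactant in $K\setminus K'$ has a product molecule in $K'$, and again its reactant can be obtained from any molecule in $K$. In both cases (II) holds.\hfill$\square$

\subsection{Proof of Lemma \ref{lem:exp}}

We need a preliminary lemma of a known type; compare \cite{Kes} and \cite[Lemma 3.4]{BP}.

\begin{Lemma}\label{lem:kesten}
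Let $C_1,C_2,\dots$ be i.i.d.\ non-negative invertible matrices with $E\log^+\|C_1\|<\infty$ and Lyapunov exponent $\gamma$. Put $\Pi_{k,n}=C_n\cdots C_{k+1}$. If $\|\Pi_{0,n}\|\to0$ with positive probability, then $\gamma<0$. If $\min_j\|\Pi_{0,n}e_j\|\to\infty$ with positive probability, then $\gamma>0$.
\end{Lemma}
\begin{proof}
In the first case there is $N$ such that the events
\[
\{\|\Pi_{kN,n}\|\le1/2\text{ for all }n\ge(k+1)N\},\qquad k\ge0,
\]
have a common probability $a>0$. By the ergodic theorem they occur at indices $k_1<k_2<\cdots$ with $k_j/j\to1/a$. Then $\|\Pi_{0,k_jN}\|\le2^{1-j}\|\Pi_{0,k_1N}\|$, so $\gamma\le-(a/N)\log2$. The smallest column sum is positive and supermultiplicative, so the second case follows by the same argument with the inequalities reversed.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:exp}]
(a) If $K$ is not autocatalytic, a molecule in $K$ has at most one descendant in $K$ at any time. The column sums of $\Phi_K(t)$ are the conditional probabilities that it has one. They equal one if $K$ is conservative. Otherwise, some reaction with reactant in $K$ has no product in $K$. All column sums of $\Phi_K(\tau_\ell)$ are then smaller than one when $X$ follows the path used for \eqref{eq:good}. Hence $\ell\gamma_K\le E\log\|\Phi_K(\tau_\ell)\|<0$.

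\medskip
(b) Start $Z^\circ$ from a state supported by $K$, and let $Z_K^\circ$ be its part in $K$. Then $Z^\circ_K(\tau_n)$ is a Markov chain. By Lemma \ref{lem:alt}, its non-zero states are transient.

Suppose $\gamma_K\le0$. If $\|\Phi_K(\tau_n)\|\to\infty$ had positive probability, then placing a good block first would make the smallest column sum tend to infinity with positive probability. This contradicts Lemma \ref{lem:kesten}. So $\liminf_n\|\Phi_K(\tau_n)\|<\infty$ a.s. By Fatou's lemma under $P_X$, also $\liminf_n\|Z_K^\circ(\tau_n)\|<\infty$ a.s. The chain thus visits some state infinitely often, and this state must be $0$.

Suppose $\gamma_K>0$. Group the blocks into consecutive disjoint pairs, and call a pair good if both its blocks are. Fix $N\ge1$. For $j\ge0$, let $t_j=\tau_{n_j}$ be the time between the two blocks of the $(jN+1)$-th good pair. Then $n_j/j\to aN$ a.s., where $a>0$ does not depend on $N$.

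Fix $S_i\in K$ and put $\mu_j=\Phi(t_{j-1},t_j)_{ii}$. The interval $[t_{j-1},t_j]$ begins with a good block and ends with another. Hence $\mu_j\ge\varepsilon^2\|\Phi_K(t_{j-1},t_j)\|$, and
\[
\mu_1\cdots\mu_j\ge\varepsilon^{2j}\|\Phi_K(t_j)\|/\|\Phi_K(t_0)\| .
\]
Choose $N$ so that $aN\gamma_K>2\log(1/\varepsilon)$. Then $\mu_1\cdots\mu_j$ grows exponentially a.s.

With positive conditional probability, a molecule of $S_i$ is unchanged up to time $t_0$. Follow its descendants, discarding at each time $t_j$ those not of type $S_i$, and let $Y_j$ be the number kept. Under $P_X$ this is a single-type branching process with offspring means $\mu_j$. By Lemma \ref{lem:var}, the martingale $Y_j/(\mu_1\cdots\mu_j)$ has variance at most
\[
4M^2\sum_{j\ge1}\frac{\exp(R_{n_j}-R_{n_{j-1}})}{\mu_1\cdots\mu_j}.
\]
The sum is finite a.s., because $R_{n_j}/j$ converges and so $R_{n_j}-R_{n_{j-1}}=o(j)$. The martingale limit has mean one, and therefore $K$ does not die out.

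\medskip
(c) The idea is that the non-linear part of the equation for the survival probabilities can be absorbed in a time change, which alters the environment by only finitely many jumps.

Let $X$ be stationary and indexed by the real line. The reversed chain $\widehat X(t)=X(-t)$ is irreducible; denote its transition rates by $\widehat q(x,x')$. For $S_i\in K$, let $u_i(t)$ be the conditional probability, given $X$, that a molecule of $S_i$ present at time $-t$ has a descendant in $K$ at time $0$.

Starting from $(o,e_i)$, the mean extinction time of $Z^\circ$ is at most $L(e_i)E\tau_1$. It is also finite from each $(x,e_i)$, as that state can be reached from $(o,e_i)$. Since $\Gamma$ is finite, stationarity gives
\begin{equation}\label{eq:intu}
E\int_0^\infty\|u(t)\|\,dt<\infty .
\end{equation}
The backward equation reads
\[
u_i'=\sum_{r\colon y_r=e_i}\kappa_r(\widehat X)\Big(1-\prod_{S_j\in K}(1-u_j)^{y'_{rj}}-u_i\Big),\qquad u(0)=\one .
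\]
So $u$ is Lipschitz, and \eqref{eq:intu} implies $u(t)\to0$ a.s.

Put $\theta=1/(1+M\|u\|)$ and $a_r=\sum_{S_j\in K}y'_{rj}u_j\le M\|u\|$. Then
\[
1-\prod_{S_j\in K}(1-u_j)^{y'_{rj}}\ge1-e^{-a_r}\ge\frac{a_r}{1+a_r}\ge\theta a_r .
\]
Let $A_K$ be the diagonal block of $A$ for $K$, and let $\lambda=\max_x\sum_r\kappa_r(x)$. As $1-\theta=\theta M\|u\|$, we obtain
\[
u'\ge\theta\big(A_K(\widehat X)^\top u-\lambda M\|u\|u\big).
\]

Pass to the time $s=\int_0^t\theta$, noting that $1/(1+Md)\le\theta\le1$. Denote the time-changed processes by $\widetilde X$ and $\widetilde u$. Let $\Psi$ solve $\Psi'=A_K(\widetilde X)^\top\Psi$ with $\Psi(0)=I$. The off-diagonal entries of $A_K$ are non-negative, so variation of constants gives
\[
\widetilde u(s)\ge\exp\Big(-\lambda M\int_0^s\|\widetilde u\|\Big)\Psi(s)\one .
\]
Since $\int_0^\infty\|\widetilde u\|\le\int_0^\infty\|u\|<\infty$, it follows that $\Psi(s)\to0$ a.s.

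The vector $\widetilde u(s)$ is a function of the past of $\widetilde X$, and $\widetilde X$ jumps from $x$ to $x'$ with intensity $\widehat q(x,x')(1+M\|\widetilde u(s)\|)$. We may therefore construct $\widetilde X$ from ordinary jumps, driven by independent Poisson clocks of rates $\widehat q(x,x')$, and extra jumps of intensity $\widehat q(x,x')M\|\widetilde u(s)\|$. By \eqref{eq:intu}, the number of extra jumps has finite mean. So for some fixed $s_0$ there is, with positive probability, none after $s_0$.

On that event $\widetilde X(s_0+\cdot)$ agrees with the chain $X^*$ that starts from $\widetilde X(s_0)$ and uses only the ordinary clocks. The chain $X^*$ is Markov with rates $\widehat q$, and the fundamental matrix of $A_K(X^*)^\top$ tends to zero with positive probability. Lemma \ref{lem:kesten}, applied to the cycles of $X^*$, shows that the Lyapunov exponent of this fundamental matrix is negative.

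For the stationary chain $\widehat X$, the corresponding fundamental matrix is $\Phi_K(-t,0)^\top$, which has the law of $\Phi_K(0,t)^\top$. As $A$ is bounded, the exponents per cycle and per unit time differ only by the factor $E\tau_1$. Hence $\gamma_K<0$.
\end{proof}

\end{document}
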